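# Collision of a large number of KPI lumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-lump solutions of the Kadomtsev–Petviashvili (KP) I equation are known to split into $n$ simple lumps when $n$ is fixed and $|t|\to\infty$. Here the collision itself is described for large $n$. When $x,y,t$ are of order $n$, the wave concentrates on a planar graph, which is determined for every value of $t/n$. A straight chain of lumps forks at $t/n=-9/8$. A curved line soliton is created at $t/n\approx-0.619$ and disappears at $t/n\approx0.273$, leaving a single transverse chain. The local wave form is obtained with error $O(1/n)$ away from at most five points of the graph, and the limiting distribution of the $L^2$ mass is found. At $t=0$ the line soliton carries the fraction $\frac12+\frac4{3\pi}$ of the mass.

## 1 Introduction

The KPI equation
$$(4u_t+6uu_x+u_{xxx})_x=3u_{yy}\tag{1.1}$$
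models weakly two-dimensional long waves in media with positive dispersion. It has localized rational solutions called lumps [1]. Lumps with different velocities pass through each other unchanged, while lumps with a common velocity scatter anomalously [2, 3].

Chakravarty and Zowada [4] studied a family $u_n$ of solutions of the second kind. For fixed $n$ and $|t|\to\infty$, they showed that $u_n$ separates into $n$ simple lumps located at the zeros of a heat polynomial. The lumps arrive along one line and leave along a transverse line. They pointed out that this description does not extend to the interaction itself. Later work treated arbitrary partitions [5, 6], other constructions [7], more general internal parameters [8], and large parameters [9]. The asymptotic results in these papers keep the number of lumps fixed and let the time or a parameter grow, so that the lumps are far apart.

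The zeros of the heat polynomial are spaced at distances of order $\sqrt{|t|/n}$, so the interaction lasts for a time of order $n$. The aim of this article is to describe $u_n$ throughout that period when $n$ is large. With $(x,y,t)=n(X,Y,T)$ we prove the following.

- The wave concentrates on a graph in the $XY$-plane. The graph passes through four stages, separated by three explicit values of $T$ (Theorem 1).
- Along its edges, $u_n$ is a periodic chain of lumps or a line soliton, up to an error $O(1/n)$ (Theorem 2).
- The rescaled density $u_n^2$ converges to an explicit measure on the graph, which accounts for all of the mass (Theorem 3).

The picture of separate lumps therefore fails whenever $t/n$ is bounded. At $t=0$ about 92% of the mass belongs to one line soliton, although $u_n$ is rational. To our knowledge this regime has not been analyzed before.

Several ingredients are due to others. Lump chains go back to Zaitsev [10], and the exact solutions that serve as our local models are those of Lester, Gelash, Zakharov and Zakharov [11]. Curved solitons were found in the long time asymptotics of nonlocalized KP solutions in [12]. Scaling space and time with the order is the far-field limit used by Bilman, Buckingham and Wang for the nonlinear Schrödinger equation [13, 14]. The selection of saddle points by a conformal map is familiar from Lagrange inversion [15], and related asymptotics of Appell polynomials appear in [16, 17].

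Section 2 writes the solutions as contour integrals and introduces the dominant saddle points. Section 3 gives examples of the limiting waves. The graph is determined in Section 4, and the asymptotics of $u_n$ are proved in Section 5. Section 6 contains concluding remarks. An appendix proves the saddle point lemma used throughout.

## 2 Integral form of the $n$-lump solutions

### 2.1 The $\tau$-function

Let $\theta=kx+k^2y+k^3t+\gamma(k)$, where $\gamma$ is an arbitrary entire function independent of $n$. For $k_0=a+ib$ with $b>0$, the $n$-lump solution of [4] is
$$u_n=2(\ln\tau)_{xx},\qquad \tau=\int_x^\infty|\phi|^2dx',\qquad \phi=\frac1{n!}\partial_k^ne^{i\theta}\Big|_{k=k_0}.$$
The change of variables $(x,y,t)\mapsto(b(x+2ay+3a^2t),\,b^2(y+3at),\,b^3t)$, $u\mapsto u/b^2$ reduces $k_0$ to $i$, so we take $k_0=i$.

Put $k=i\kappa$, $p=(x,y,t)$ and $P=p/n=(X,Y,T)$. Up to a constant of modulus one, Cauchy's formula gives
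$$\phi(p)=\frac1{2\pi i}\oint A(\kappa)e^{nf(\kappa;P)}\frac{d\kappa}{\kappa-1},\qquad f=-\kappa X-i\kappa^2Y+\kappa^3T-\ln(1-\kappa).\tag{2.1}$$
The contour surrounds $\kappa=1$, and $A(\kappa)=e^{i\gamma(i\kappa)}$ has no zeros.

From $i\phi_y=\phi_{xx}$ and $\phi_t=-\phi_{xxx}$ one obtains
$$\tau_x=-|\phi|^2,\qquad \tau_y=-2\operatorname{Im}(\phi_x\bar\phi),\qquad \tau_t=-\tau_{xxx}-3|\phi_x|^2.\tag{2.2}$$
These imply $4\tau_{xt}+\tau_{xxxx}=3\tau_{yy}$ and $4\tau_x(\tau_t+\tau_{xxx})=3(\tau_{xx}^2+\tau_y^2)$. In terms of $v=\ln\tau$, the two identities combine to give
$$u_n^2=2v_{yy}-\tfrac83v_{xt}-\tfrac23v_{xxxx}.\tag{2.3}$$

We have $\tau=e^{2t-2x}F$, where $F$ is a positive polynomial in $r=x-3t$, $s=2y$ and $t$. Its leading part in $r,s$ is a multiple of $(r^2+s^2)^n$, and at fixed $r$ the derivative $F_t$ has degree at most $2n-2$ in $r,s$. Integrating (2.3) over a large disc recovers the value given in [4],
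$$\iint u_n^2\,dx\,dy=16\pi n.\tag{2.4}$$

### 2.2 Dominant saddle points

Write $\kappa=\alpha+i\beta$ and $h=\operatorname{Re}f$. The *saddles* are the zeros of $f'=\partial_\kappa f$, that is, the at most three roots of
$$X+2i\kappa Y-3\kappa^2T=\frac1{1-\kappa}.\tag{2.5}$$
The *height* of a saddle is the value of $h$ there. Along a branch of simple saddles,
$$df=-\kappa\,dX-i\kappa^2dY+\kappa^3dT.\tag{2.6}$$

Let $B_c$ be the component of $\{h>c\}$ containing $\kappa=1$, where $h=+\infty$. Define
$$\Phi(P)=\inf\{c:\ B_c\text{ is bounded}\},\qquad B=B_{\Phi(P)}.$$
A saddle is *dominant* if it lies on $\partial B$. A point $P\ne0$ is *regular* if all its dominant saddles are simple. Note that $\Phi(0)=-\infty$.

**Lemma 1.** *Let $P\neq0$.*

*(a) $\Phi(P)$ is finite, and $B$ is the interior of a Jordan curve on which $h=\Phi$. No saddle lies in $B$, and at least one is dominant.*

*(b) If a saddle is joined to $1$ by a path on which $h\ge c$, then $\Phi(P)\geq c$.*

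*(c) $\Phi$ is continuous on $\mathbb R^3$. For each dominant saddle $\kappa$ at $P$,*
$$\Phi(P+\delta P)\ge\Phi(P)-\alpha\,\delta X+2\alpha\beta\,\delta Y+\operatorname{Re}(\kappa^3)\,\delta T-o(|\delta P|).\tag{2.7}$$

*(d) Let $P$ be regular, and continue its dominant saddles $\kappa_1,\dots,\kappa_N$ to nearby points $P'$. Then $\Phi(P')$ is the largest of their heights, and the dominant saddles at $P'$ are those that attain it. For each $m\geq0$, uniformly in $P'$,*
$$\partial_x^m\phi(nP')=\sum_j(-\kappa_j)^m\psi_j+O\Big(\frac1n\sum_j|\psi_j|\Big),\qquad \psi_j=\frac{A(\kappa_j)\,e^{nf(\kappa_j;P')}}{(\kappa_j-1)\sqrt{2\pi nf''(\kappa_j;P')}},\tag{2.8}$$
*where the contour fixes the sign of the square root.*

*(e) If $c>\Phi(P)$, then $\partial_x^m\phi(nP')=O(e^{nc})$ uniformly for $P'$ near $P$. This also holds for $P=0$.*

*(f) For fixed $T$ and large $z=X+2iY$ there is one dominant saddle. It is simple, $(1-\kappa)z\to1$, and $\Phi=-X+\ln|z|+O(1)$.*

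The proof is given in the Appendix.

## 3 Examples of limiting waves

Take distinct $\kappa_1,\dots,\kappa_N$ with $\alpha_j>0$, nonzero amplitudes $\psi_j$, and a constant $C\ge0$. Then
$$U(\xi)=2\partial_{\xi_1}^2\ln\Big(C+\sum_{j,l}\frac{e_j\bar e_l}{\kappa_j+\bar\kappa_l}\Big),\qquad e_j=\psi_j\,e^{-\kappa_j\xi_1-i\kappa_j^2\xi_2+\kappa_j^3\xi_3},\tag{3.1}$$
solves KPI in the variables $\xi=(\xi_1,\xi_2,\xi_3)$ [11]. The matrix $(\kappa_j+\bar\kappa_l)^{-1}$ is the Gram matrix of the functions $e^{-\kappa_jx}$ on $x>0$, so it is positive definite.

### 3.1 Line soliton

If $N=1$ and $C=0$, then $U=0$. If $N=1$ and $C>0$, then
$$U=2\alpha^2\operatorname{sech}^2\Big(\alpha\big(\xi_1-2\beta\xi_2-(\alpha^2-3\beta^2)\xi_3\big)-\tfrac12\ln\frac{|\psi_1|^2}{2\alpha C}\Big).\tag{3.2}$$

### 3.2 Lump chain

If $N=2$ and $C=0$, then
$$U=2\partial_{\xi_1}^2\ln(\cosh\Lambda+M\cos\Theta),\qquad M=\frac{2\sqrt{\alpha_1\alpha_2}}{|\kappa_1+\bar\kappa_2|}<1,\tag{3.3}$$
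where $\Lambda+i\Theta=\ln(e_1/e_2)+\text{const}$. This is a periodic row of peaks along the line $\Lambda=0$. The cases $N=3$, $C=0$ and $N=2$, $C>0$ describe junctions of such waves.

For two distinct simple saddles at fixed $T$, (2.6) gives
$$d(f_1-f_2)=-(\kappa_1-\kappa_2)\big(dX+i(\kappa_1+\kappa_2)\,dY\big).\tag{3.4}$$
If $\alpha_1+\alpha_2>0$, the right side is a real linear isomorphism onto $\mathbb C$. Hence *the difference of the two heights has no critical point in $(X,Y)$*.

### 3.3 The instant $t=0$

The origin of the line soliton is easy to see when $\gamma=0$ and $y=t=0$. Then $|\phi|=|x|^ne^{-x}/n!$, and $|\phi|^2$ has a hump at $x=n$ with area asymptotic to $1/(2\sqrt{\pi n})$. To the left of the hump, $\tau$ stays almost constant until $|\phi|^2$ becomes large again at negative $x$. The area of the hump acts as the constant $C$.

The following facts will be used later. For $Y=T=0$ the only saddle is $\kappa=1-1/X$. Its height $1-X+\ln|X|$ vanishes at $X=1$ and at $X=-W(1/e)$, where $W$ is the Lambert function. For $T=0$, $X=1$, $Y>0$, the saddles are $0$ and $1+i/(2Y)$, with heights $0$ and $\ln 2Y$. On the segment $X=2Y$, $\frac12\le Y\le1$, the saddles are
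$$\kappa_{1,2}=\tfrac12(1+i)(1\pm w),\qquad w=\sqrt{(1-Y)/Y}.\tag{3.5}$$
There (3.4) equals $-2iw\,dY$. Since the two saddles coincide at $Y=1$, they have equal heights along the whole segment.

## 4 Location of the wave

### 4.1 Monotonicity of $\Phi$

The imaginary part of (2.5) is $2\alpha Y-6\alpha\beta T=\beta/|1-\kappa|^2$. This has two consequences:

- a saddle with $\alpha=0$ must be $\kappa=0$, which is a saddle exactly when $X=1$;
- a nonzero real saddle occurs only when $Y=0$.

Near $X=1$ the small saddle is simple, and
$$\kappa=\frac{X-1}{1-2iY}+O((X-1)^2),\qquad h=-\frac{(X-1)^2}{2(1+4Y^2)}+O((X-1)^3).\tag{4.1}$$

Let $\mathcal D$ be the set of $(Y,T)$ for which $0$ is the only dominant saddle at $X=1$. It is open by Lemma 1(d). We use repeatedly that a continuous function with no interior local maximum is strictly monotone, or strictly decreases and then strictly increases.

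**Lemma 2.** *If $(Y,T)\notin\mathcal D$, then $\Phi$ is strictly decreasing in $X$. If $(Y,T)\in\mathcal D$, there is $X_s(Y,T)<1$ such that $\Phi$ is strictly decreasing on $(-\infty,X_s]$ and on $[1,\infty)$, vanishes at $X_s$ and $1$, and is negative between them. Outside the open set*
$$\Pi=\{P:\ (Y,T)\in\mathcal D,\ X_s<X<1\},$$
*every dominant saddle has $\alpha>0$ or equals $0$.*

*Proof.* At a local maximum in $X$, (2.7) forces $\alpha=0$ for every dominant saddle. So $X=1$ and $(Y,T)\in\mathcal D$. Conversely, by (4.1), such a point is a strict local maximum with value $0$. Since $\Phi\to\mp\infty$ as $X\to\pm\infty$, the stated shape follows. Outside $\Pi$, the function $\Phi$ takes smaller values immediately to the right, so (2.7) gives $\alpha\ge0$. ∎

The reflection $(Y,\kappa)\mapsto(-Y,\bar\kappa)$ preserves $h$, so it suffices to consider $Y\ge0$.

**Lemma 3.** *Let $Y>0$. Outside $\Pi$, every nonzero dominant saddle lies in the quadrant $\alpha,\beta>0$. Counted with multiplicity, this quadrant contains one saddle if $X\le1$ and two if $X>1$. At $X=1$ the saddle $\kappa_+$ in the quadrant has $\alpha>\frac12$, and its height $h_+$ is strictly increasing in $Y$.*

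*Proof.* Fix $T$ and $X\ne1$ such that $(X,0,T)$ is regular. This excludes only finitely many $X$. By (2.7), a local maximum of $\Phi$ at some $Y>0$ would require a saddle with $\alpha\beta=0$, and there is none.

Next, $\Phi$ increases as $Y$ leaves $0$. If a conjugate pair is dominant at $Y=0$, this follows from (2.7). If a real saddle is dominant, then $B$ is symmetric and occupies one sector at the saddle, as shown in the Appendix. This sector contains a real direction, so $f''>0$. The height of the saddle then has zero first $Y$-derivative and second derivative $4\kappa^2/f''>0$.

Thus $\Phi$ is increasing in $Y\geq0$, and by continuity it is nondecreasing for every $X$. Taking $\delta Y<0$ in (2.7) gives $\alpha\beta\ge0$ for all dominant saddles. With Lemma 2 this proves the first assertion.

At $X=1$ the nonzero saddles solve $3T\kappa-2iY+(1-\kappa)^{-1}=0$, which implies
$$2\alpha|1-\kappa|^2\,Y=\beta(2\alpha-1).$$
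For $T\ne0$ there are two of them, and their real parts add up to $1$. Neither has $\alpha=\frac12$. The one with $\alpha>\frac12$ has $\beta>0$, and the other is outside the quadrant. The case $T=0$ is in Section 3.3.

As $X$ varies, a saddle can cross a coordinate axis only through $0$ at $X=1$. By (4.1) it then passes from the third quadrant to the first. This gives the count. Finally, $\partial_Yh_+=2\alpha\beta>0$. ∎

We now define two sets:

- $\Sigma$ consists of the points with $(Y,T)\in\mathcal D$ and $X=X_s$;
- $\Gamma$ consists of the points outside $\Pi$ with at least two dominant saddles, counted with multiplicity.

We call $S=\Sigma\cup\Gamma$ the *skeleton*. A subscript $T$ denotes a section at fixed time. By Lemma 1(d) and (f), $\Gamma_T$ is compact.

### 4.2 The axis $Y=0$

On the axis, (2.5) reads
$$X=q(\kappa):=3T\kappa^2+\frac1{1-\kappa},$$
and for $T\ne0$ its three roots add up to $1$. Since $B$ is a symmetric Jordan domain, it meets the real line in an interval, whose ends are the only real points of $\partial B$.

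Call a real saddle *adjacent* if no other saddle lies between it and $1$. Then $h$ increases from it towards $1$. So an adjacent saddle has height at most $\Phi$, and it is dominant exactly when equality holds. No other real saddle is dominant.

Define $T_-=W(-\frac13)\approx-0.619$, the root of $3|T|=e^{|T|}$ in $(-1,0)$. Define
$$T_+=\frac1{3\kappa_*(\kappa_*-1)}\approx0.273,$$
where $\kappa_*\approx1.712$ is the zero in $(1,\infty)$ of
$$H(\kappa)=\frac{\kappa(3-2\kappa)}{3(\kappa-1)}-\ln(\kappa-1).$$
The proof below shows that this zero is unique. For $T<0$ put $X_c=\max_{\kappa>1}q(\kappa)$, so that $X_c<3T$.

**Lemma 4.** *(a) $(0,T)\in\mathcal D$ if and only if $T_-<T<T_+$. For all other $T$, the limit of $\kappa_+$ as $Y\downarrow0$ is dominant at $(1,0,T)$.*

*(b) For $0\le T<T_+$, the set $\Gamma_T$ misses the axis. For $T\ge T_+$ it meets the axis at one point $X_f\ge1$, where two simple real saddles are dominant.*

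*(c) For $T<0$, it meets the axis in the part of a segment $[X_c,X_f]$ that lies outside $\Pi$. In the interior of the segment only a conjugate pair is dominant. If $T>-\frac98$, then at $X_f$ the pair and a real saddle with smaller real part are dominant. If $T_-<T<0$, then $(X_f,0,T)\in\Pi$.*

*Proof.* For $T=0$ there is only one saddle.

*The case $T>0$.* There is exactly one root $\kappa_2>1$. The real parts of the other two have negative sum. So the only other root with $\alpha\ge0$ is the root $\kappa_1\in[0,1)$, which exists when $X\ge1$. Both are simple and adjacent, and outside $\Pi$ no other root is dominant.

By (2.6), $h(\kappa_1)-h(\kappa_2)$ increases to $+\infty$ with $X$. At $X=1$ we have $\kappa_1=0$, $T=1/(3\kappa_2(\kappa_2-1))$ and $h(\kappa_2)=H(\kappa_2)$. This height has $T$-derivative $\kappa_2^3>0$ and runs from $-\infty$ to $+\infty$. This proves (b), and (a) for $T\geq0$.

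*The case $T<0$.* For $X<X_c$ one root is negative and two exceed $1$. Outside $\Pi$, only the adjacent root greater than $1$ can be dominant.

For $X\ge X_c$, let $\kappa_r$ be the largest real root below $1$. Where the other two roots form a conjugate pair, let $\Delta(X)$ be their height minus that of $\kappa_r$. The pair has real part $(1-\kappa_r)/2$, so
$$\Delta'=\tfrac12(3\kappa_r-1).\tag{4.2}$$

At $X_c$ the pair merges into an adjacent double root $\kappa_c>1$, and $\kappa_r=1-2\kappa_c<0$. The height of a real saddle is
$$-2T\kappa^3+\frac{\kappa}{\kappa-1}-\ln|1-\kappa|.$$
Each of these three terms is larger at $\kappa_c$ than at $\kappa_r$. Hence $\Delta(X_c)>0$ and $\Phi=h(\kappa_c)$ at $X_c$.

The critical points of $q$ below $1$ solve $6|T|\kappa(1-\kappa)^2=1$. They exist exactly when $T\le-\frac98$, and then $\kappa_a\le\frac13\le\kappa_b$. We define $X_f$ in two ways.

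- If $T\le-\frac98$, put $X_f=q(\kappa_b)$. The pair exists on $(X_c,X_f)$, where $\kappa_r<\frac13$, and for $X>q(\kappa_a)$, where $\kappa_r>\frac13$. As $X\uparrow X_f$ the pair tends to $\kappa_b$, and in the limit $f'=q-X_f\ge0$ between the real root and $\kappa_b$. So $\Delta$ has a nonnegative limit. By (4.2), $\Delta>0$ on $[X_c,X_f)$.
- If $-\frac98<T<0$, the pair exists for all $X>X_c$. When $\kappa_r=\frac13$ the pair is $\frac13\pm i\beta_0$, and integrating $f'$ vertically gives
$$\Delta=2T\int_0^{\beta_0}\frac{\sigma(\beta_0^2-\sigma^2)}{\sigma^2+4/9}\,d\sigma<0.$$
Let $X_f$ be the first zero of $\Delta$. There $\kappa_r<\frac13$.

In both cases the continuous function $\Phi$ equals one of two distinct heights on $[X_c,X_f)$. It starts on the larger one, so only the pair is dominant on $(X_c,X_f)$. The assertion about $X_f$ follows from Lemma 1(d) and the adjacency of $\kappa_r$.

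Suppose the pair were dominant at some $X>X_f$. Then $\Delta\ge0$ there, so $\kappa_r>\frac13$. By (4.2) and continuity, the pair would stay dominant for all larger $X$, contrary to Lemma 1(f). So only $\kappa_r$ is dominant for $X>X_f$.

Finally let $X=1$. If $T\le-\frac43$, the nonzero roots lie in $(0,1)$ and $X_f\le q(\frac12)\le1$, so the larger root is dominant. If $-\frac43<T<0$, then $\kappa_r=0$ and
$$\Delta(1)=\tfrac12\big(\ln(3|T|)-|T|\big).$$
Thus $X_f<1$ exactly when $T>T_-$, which proves (a). In that range the dominant saddle $\kappa_r$ at $X_f$ is negative, so this point lies in $\Pi$ by Lemma 2. ∎

### 4.3 The four stages of the collision

We first locate the multiple saddles. Put $(1-\kappa)^{-1}=\lambda+i\nu$. The equations $f'=f''=0$ become
$$2iY=6T\kappa+(\lambda+i\nu)^2,\qquad X=-3T\kappa^2+2(\lambda+i\nu)-(\lambda+i\nu)^2.$$
If $\nu=0$, then $Y=0$. If $\nu\neq0$, then $X$ and $Y$ are real exactly when
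$$6T\alpha=\nu^2-\lambda^2=2(1-\lambda)(\lambda^2+\nu^2).$$
This gives $\nu^2=\lambda^2(3-2\lambda)/(2\lambda-1)$ with $\frac12<\lambda<\frac32$, and $\alpha=1/(2\lambda)$. Then $(X,Y)=(X_E,\pm Y_E)$, where
$$T=\frac{4\lambda^3(1-\lambda)}{3(2\lambda-1)},\quad X_E=2\lambda+\frac{4\lambda(1-\lambda)(3\lambda-\lambda^2-1)}{2\lambda-1},\quad Y_E=\frac{\lambda^2(3-2\lambda)^{3/2}}{(2\lambda-1)^{1/2}}.\tag{4.3}$$
The derivative $dT/d\lambda$ has the sign of $-6\lambda^2+8\lambda-3<0$, so $T$ decreases from $+\infty$ to $-\frac98$. Hence the half-plane $Y>0$ contains one point $E=(X_E,Y_E)$ with a multiple saddle if $T>-\frac98$, and none otherwise.

**Theorem 1.** *We have $\mathcal D=\{T_-<T<T_+,\ |Y|<Y_c(T)\}$, where $Y_c$ is the unique positive zero of $h_+$. The skeleton $S_T$ is as follows.*

*(i) For $T\le-\frac98$ it is the segment $[X_c,X_f]$ of the axis.*

*(ii) For $-\frac98<T\le T_-$ it is this segment together with two analytic arcs from $(X_f,0)$ to $(X_E,\pm Y_E)$.*

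*(iii) For $T_-<T<T_+$ it consists of the arc $\Sigma_T$, which joins $(1,-Y_c)$ to $(1,Y_c)$ within $X<1$, and two analytic arcs from $(1,\pm Y_c)$ to $(X_E,\pm Y_E)$. If $T<0$ and $X_c\le X_s(0,T)$, it also contains the segment $[X_c,X_s(0,T)]$ of the axis.*

*(iv) For $T\ge T_+$ it is a single arc from $(X_E,-Y_E)$ through $(X_f,0)$ to $(X_E,Y_E)$.*

*All the pieces other than $\Sigma_T$ belong to $\Gamma_T$.*

*Proof.* *The set $\mathcal D$.* The set $\{Y>0:(Y,T)\in\mathcal D\}$ is open and bounded. At a positive boundary point $\Phi=0$ and a nonzero saddle is dominant, so $h_+=0$ by Lemma 3. As $h_+$ is strictly increasing, the set is either empty or equal to $(0,Y_c)$.

It is nonempty if $(0,T)\in\mathcal D$. If it were nonempty for another $T$, then $\Phi(1,0,T)=0$. Lemma 4(a) would give $h_+(0)=0$, which contradicts $h_+(0)<h_+(Y_c)=0$.

*The arc $\Sigma_T$.* By Lemma 2, $X_s$ is continuous. As $Y\uparrow Y_c$, any limit of $X_s$ is a zero of the strictly decreasing function $\Phi(\cdot,Y_c,T)$, so $X_s\to1$.

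*The set $\Gamma_T$.* The axis is covered by Lemma 4, so let $Y>0$. By Lemma 3 there is no point of $\Gamma_T$ with $X<1$. A point of $\Gamma_T$ with $X=1$ has dominant saddles $0$ and $\kappa_+$. By Lemma 1(d), slightly smaller values of $Y$ then belong to $\mathcal D$, so $Y=Y_c$. Conversely, both saddles are dominant at $(1,Y_c)$.

It remains to consider the quadrant $Q=\{X>1,\ Y>0\}$. Put $J=(1,Y_c)$ if $T_-<T<T_+$, and $J=(X_f,0)$ otherwise. Let $h_1,h_2$ be the heights of the two saddles in Lemma 3.

By Lemma 1(d) and (3.4), near each of its points other than $E$ the set $\Gamma_T\cap Q$ is the analytic curve $h_1=h_2$. Its only possible limit point on $\partial Q$ is $J$. Indeed, at interior points of the axial segment only one dominant saddle has $\beta\ge0$, so no points of $\Gamma_T$ with $Y>0$ lie nearby. Therefore each component of $(\Gamma_T\cap Q)\setminus\{E\}$ is a closed curve, or an arc whose ends tend to $J$ or $E$.

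There is no Jordan curve in $Q\cup\{J\}$ on which $h_1=h_2$. To see this, note that $|h_1-h_2|$ is continuous on the closed region bounded by such a curve, because the two saddles have limits at $J$. By (3.4) it can neither vanish identically there nor have a positive interior maximum.

Consequently $\Gamma_T\cap Q$ contains no arc if $T\le-\frac98$. If $T>-\frac98$, it contains at most one, and that arc joins $J$ to $E$.

To see that the arc exists, observe that $J$ is regular. Exactly two of its dominant saddles have $\beta\ge0$, and their real parts differ. So on every horizontal line slightly above $J$, their heights cross at a point near $J$. This point is outside $\Pi$, and by Lemma 3 no third saddle is dominant there. Hence it belongs to $\Gamma_T\cap Q$. ∎

**Remarks**

(a) The soliton arc is shaped like a horseshoe that opens to the right. For $0<Y<Y_c$ it has one simple dominant saddle, and $dX_s/dY=2\beta>0$.

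(b) At $T=0$, Section 3.3 gives $Y_c=\frac12$ and $X_s(0,0)=-W(1/e)$. The two arcs of $\Gamma_0$ are the straight segments from $(1,\pm\frac12)$ to $(2,\pm1)$.

## 5 $n$-lump asymptotics

Call a point of $\Gamma$ *exceptional* if one of its dominant saddles is multiple or equals $0$. By Theorem 1 there are at most five such points for each $T$. They are the free ends of the skeleton and, for $T_-\le T\le T_+$, the points where it meets $X=1$ with $0$ dominant.

### 5.1 Asymptotic form of the solution

**Theorem 2.** *(a) If $P\notin S$ and $p_n/n\to P$, then $u_n(p_n)\to0$.*

*(b) Let $P\in S$ be non-exceptional, with dominant saddles $\kappa_1,\dots,\kappa_N$. Put*
$$C_n=\frac{|A(0)|^2}{2\sqrt{\pi n}},$$
*and let $C=C_n$ if $P\in\Sigma$ and $C=0$ otherwise. Uniformly for $p/n$ in a neighborhood of $P$ and for bounded $\xi$,*
$$u_n(p+\xi)=U(\xi)+O(1/n).$$
*Here $U$ is given by (3.1), with $\kappa_j$ and the amplitudes $\psi_j$ of (2.8) evaluated at $p/n$.*

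*Proof.* We first compute the contribution of the hump. Let $(Y,T)\in\mathcal D$. At $X=1$, $\kappa=0$ we have $|f''|=\sqrt{1+4Y^2}$. By (2.8), (4.1) and Laplace's method, for small $\delta>0$,
$$\int_{n(1-\delta)}^{n(1+\delta)}|\phi|^2dx=\frac{|A(0)|^2}{2\pi\sqrt{1+4Y^2}}\sqrt{\frac{\pi(1+4Y^2)}n}\,\big(1+O(\tfrac1n)\big)=C_n\big(1+O(\tfrac1n)\big),\tag{5.1}$$
locally uniformly in $\mathcal D$. Also, taking the contour $|\kappa-1|=\frac12$ in (2.1) gives $\phi=O(e^{n(K-X/2)})$ for $X>0$ and bounded $Y,T$, with a constant $K$. This controls the integral defining $\tau$ at infinity. There are now three cases.

*Case 1: $P\in\Pi$.* Here $\Phi<0$, so $\phi$ and its $x$-derivatives are exponentially small by Lemma 1(e). On the other hand, $\tau\ge C_n/2$ by (5.1). So $u_n$ is exponentially small.

*Case 2: $X=1$ and $(Y,T)\in\mathcal D$.* As $p/n\to P$ and $n\to\infty$, (2.8) gives $\partial_x^m\phi/\phi\to0$ for every $m\ge1$. Hence, for each fixed $L$, eventually $\tau\ge\frac12L|\phi|^2$. All the quotients $\partial_x^l\phi\,\partial_x^m\bar\phi/\tau$ therefore tend to zero, and so does $u_n$.

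*Case 3: every other non-exceptional $P$.* Such a point is regular, and all $\alpha_j>0$. Choose $\delta$ so small that (2.8) holds within distance $2\delta$ of $P$, with the $\alpha_j$ bounded away from zero.

By Lemma 2 and continuity there is $\eta>0$ such that
$$\Phi(X',Y',T')\le\Phi(P)-3\eta\qquad\text{for }X'\ge X+\delta$$
and $(Y',T')$ near $(Y,T)$. When $P\in\Sigma$, the interval $|X'-1|<\delta$ must be left out, and it contributes (5.1). Restrict $p/n$ to a smaller neighborhood of $P$ on which $\Phi>\Phi(P)-\eta$. By Lemma 1(e), the rest of the range $X'\geq X+\delta$ contributes an amount that is exponentially small compared with $\sum|\psi_j|^2$.

On the remaining interval, from $x$ to $n(X+\delta)$, insert (2.8). By (2.6),
$$\partial_x(\psi_j\bar\psi_l)=-\big(\kappa_j+\bar\kappa_l+O(1/n)\big)\psi_j\bar\psi_l,$$
and each $|\psi_j|$ decreases exponentially in $x$. One integration by parts yields
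$$\tau=\Big(C+\sum_{j,l}\frac{\psi_j\bar\psi_l}{\kappa_j+\bar\kappa_l}\Big)\big(1+O(1/n)\big).\tag{5.2}$$
The error is relative because positive definiteness makes the bracket comparable to $C+\sum|\psi_j|^2$.

The derivatives $\tau_x=-|\phi|^2$ and $\tau_{xx}=-2\operatorname{Re}(\phi_x\bar\phi)$ are given by (2.8), with errors $O(\tau/n)$. So
$$u_n(p)=2\big(\tau_{xx}/\tau-\tau_x^2/\tau^2\big)=U(0)+O(1/n).$$
Replacing $p$ by $p+\xi$ changes $\kappa_j$ by $O(1/n)$ and changes $\psi_j$ into $e_j(\xi)(1+O(1/n))$. This proves (b). If $P\notin S$, then $N=1$ and $C=0$, so $U=0$. This completes (a). ∎

Thus $u_n$ is the lump chain (3.3) along the edges of $\Gamma_T$, and the line soliton (3.2) along $\Sigma_T\setminus\Gamma_T$. The crest of the soliton lies where $|\psi_1|^2=2\alpha C_n$, that is, at
$$x=nX_s-\frac{\ln n}{4\alpha}+O(1).$$
At $y=t=0$ its height tends to $2(1+1/W(1/e))^2\approx42.2$, while a simple lump has height $16$.

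**Remarks**

(a) The skeleton and the wave numbers do not depend on $\gamma$. The internal parameters affect only the phases and the $O(1)$ shifts.

(b) On the axial segment the dominant saddles are $\alpha\pm i\beta$. By (3.3), the peaks there have spacing $\pi/\beta$ and height $8\alpha(\alpha+|\kappa|)$. As $T\to-\infty$ the spacing grows like $\sqrt{|T|}$, and the height is $16-\frac83(X-3T)/|T|+O(1/|T|)$. This agrees with the ordering of peak heights found in [4, Section 4.2].

### 5.2 Distribution of the mass

**Theorem 3.** *Let $t_n/n\to T$. The measures $\mu_n=n\,u_n(nX,nY,t_n)^2\,dX\,dY$ converge weakly to a measure $\mu$ of total mass $16\pi$. It is carried by $S_T$ and has no atoms. On $\Sigma_T$ it equals $\frac{16}3\alpha^3|dY|$. On an edge of $\Gamma_T$ with dominant saddles $\kappa_1,\kappa_2$ it equals*
$$\tfrac43\Big|\operatorname{Re}\Big(3i(\kappa_1^2-\kappa_2^2)\,dX-4(\kappa_1^3-\kappa_2^3)\,dY\Big)\Big|.\tag{5.3}$$

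*Proof.* For a smooth, compactly supported function $\chi(X,Y)$, (2.3) gives
$$\int\chi\,d\mu_n=\iint\Big(\chi_X\big(\tfrac83v_t+\tfrac23v_{xxx}\big)-2\chi_Yv_y\Big)dX\,dY.\tag{5.4}$$
By (2.2), the quantities $v_y$, $v_t$, $v_{xxx}$ are polynomials in the quotients $\partial_x^l\phi\,\partial_x^m\bar\phi/\tau$. The proof of Theorem 2 shows that these quotients are bounded, uniformly in large $n$, near every non-exceptional point.

Off the skeleton, let $\kappa$ denote the dominant saddle outside $\Pi$, and set $\kappa=0$ in $\Pi$. This function is bounded. By the three cases in that proof, off the skeleton
$$v_y\to2\operatorname{Im}\kappa^2,\qquad v_t\to2\operatorname{Re}\kappa^3,\qquad v_{xxx}\to0.$$
If $\chi$ is constant near each exceptional point, bounded convergence in (5.4) gives
$$\int\chi\,d\mu_n\to\iint\Big(\tfrac{16}3\chi_X\operatorname{Re}\kappa^3-4\chi_Y\operatorname{Im}\kappa^2\Big)dX\,dY.\tag{5.5}$$

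Apply (5.5) to a cutoff of radius $\delta$ centered at any point. The right side is $O(\delta)$, so no mass concentrates at points. Hence (5.5) holds for all $\chi$, and the limit $\mu$ is the distributional divergence of the bounded field $(-\frac{16}3\operatorname{Re}\kappa^3,\ 4\operatorname{Im}\kappa^2)$.

The flux form of this field is
$$\omega=\tfrac43\operatorname{Re}\big(3i\kappa^2dX-4\kappa^3dY\big).$$
Outside $\Pi$ and the skeleton, $\omega=\frac43\,d\operatorname{Re}G$ locally, where
$$G=3i\kappa^2X-4\kappa^3Y-\tfrac92i\kappa^4T+6i\kappa+6i\ln(1-\kappa).$$
Indeed, $\partial_\kappa G=-6i\kappa f'=0$. The field vanishes in $\Pi$ and is continuous across the side $X=1$ of $\Pi$. So $\mu$ is carried by $S_T$, and on each edge it is the jump of $\omega$. Since $\mu\ge0$, this gives (5.3). On $\Sigma_T$, substituting $dX=2\beta\,dY$ gives $\frac{16}3\alpha^3|dY|$.

By Lemma 1(f), $1-\kappa$ winds once in the negative direction along a large circle. The total mass is therefore $\oint\omega=\frac43\cdot12\pi=16\pi$. By (2.4) this is also the mass of each $\mu_n$, so none escapes to infinity. ∎

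**Corollary.** *At $t=0$, the fraction of $\iint u_n^2$ carried by the line soliton tends to $\frac12+\frac4{3\pi}$. Precisely, $\mu(\Sigma_0)=8\pi+\frac{64}3$.*

*Proof.* By (3.5), the density (5.3) on each of the two straight segments is $\frac83(3w-w^3)\,dY$. The substitution $Y=\cos^2\vartheta$ gives
$$\int_{1/2}^1w\,dY=\frac\pi4-\frac12,\qquad\int_{1/2}^1w^3\,dY=\frac52-\frac{3\pi}4.$$
The two segments therefore carry $8\pi-\frac{64}3$ together. The rest of the total $16\pi$ lies on $\Sigma_0$. ∎

## 6 Concluding remarks

For large $n$, the anomalous scattering found in [4] takes place through a definite sequence of events. The incoming row of lumps compresses into a chain and forks. A line soliton opens at the fork and holds most of the mass at $t=0$. It then closes, and the two branches join to form the outgoing row. For general $k_0$, the three transitions occur at $b^3t/n=-\frac98$, $T_-$ and $T_+$.

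The results are asymptotic in $n$ with $t/n$ bounded, and they concern the family of [4]. We have not determined the wave form at the exceptional points, although Theorem 3 shows that they carry no mass in the limit. It would be interesting to carry out the same analysis for the solutions attached to general large partitions [5, 6].

## Appendix: Proof of Lemma 1

(a) The entire function
$$g=e^{-f}=(1-\kappa)\exp(\kappa X+i\kappa^2Y-\kappa^3T)$$
has a single, simple zero. If $B_c$ is bounded, then $g$ maps it properly, with degree one, onto the disc of radius $e^{-c}$. So $g$ is conformal on $B_c$, and $B_c$ contains no saddle.

Taking the union over $c>\Phi$, we see that $g$ maps $B$ conformally onto the disc of radius $e^{-\Phi}$. If $\Phi=-\infty$, the inverse of $g$ is entire and injective, hence affine, which forces $P=0$.

For $P\ne0$, $|f'|$ is bounded below at large $|\kappa|$. Outside the bounded set $B_{\Phi+1}$ we have $|g|\geq e^{-\Phi-1}$ in $B$. So $|g'|=|gf'|$ is bounded below on the part of $B$ outside a large disc. Integrating $(g^{-1})'$ along radii shows that $B$ is bounded.

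Near a point of $\partial B$, choose a local coordinate $\zeta$ with $f=\text{const}+\zeta^m$. The set $h>\Phi$ consists of $m$ sectors with the same image under $g$, so exactly one of them belongs to $B$. Thus $\partial B$ is a compact one-dimensional manifold. Since $B$ is simply connected, $\partial B$ is a Jordan curve.

From the definition of $\Phi$,
$$\Phi(P)=\inf_{\mathcal C}\max_{\mathcal C}h,\tag{A.1}$$
where $\mathcal C$ runs over the Jordan curves surrounding $1$. If $\partial B$ contained no saddle, we could push it outward to a curve on which $h<\Phi$, contradicting (A.1).

(b) For $c'<c$, the set $B_{c'}$ contains a saddle, so it is unbounded.

(c) Formula (A.1) shows that $\Phi$ is upper semicontinuous, including at $0$. It remains to prove (2.7), which also gives lower semicontinuity.

Let $\kappa_0$ be a dominant saddle, a zero of $f'$ of order $m$, and let $\epsilon=|\delta P|$. By Rouché's theorem, the perturbed function has a saddle within $O(\epsilon^{1/m})$ of $\kappa_0$. Join it to $\kappa_0$ by a segment, and continue to $1$ along a fixed path in $B$.

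On the segment, $h=\Phi+O(\epsilon^{1+1/m})$. Within distance $\eta$ of $\kappa_0$, the perturbation of $h$ differs from its value at $\kappa_0$ by $O(\epsilon\eta)$. On the rest of the path, $h-\Phi$ has a positive lower bound independent of $\epsilon$. Apply (b), let $\epsilon\to0$, and then let $\eta\to0$. This gives (2.7).

(d) At a simple dominant saddle, $B$ occupies one sector, which lies between the two sectors where $h<\Phi$. Push $\partial B$ slightly outward, except at the dominant saddles. This gives a Jordan curve $\mathcal C$ that passes once through each $\kappa_j$ along the path of steepest descent, has $h<\Phi$ elsewhere, and encloses no saddle.

For $P'$ near $P$, the Morse lemma with parameters lets us move $\mathcal C$ near each $\kappa_j$ onto the steepest descent path through $\kappa_j(P')$. On the rest of $\mathcal C$, $h$ stays below $\Phi(P)-\eta$ for some $\eta>0$. The same lemma provides a path from $\kappa_j(P')$ to $1$ on which $h$ exceeds the height of $\kappa_j(P')$.

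By (A.1) and (b), $\Phi(P')$ is the largest of these heights, and the saddles that attain it are dominant. The domain $B(P')$ lies inside $\mathcal C$, so no other saddle is dominant. Differentiating (2.1) in $x$ multiplies the integrand by $-\kappa$. The method of steepest descent on $\mathcal C$ now gives (2.8), uniformly in $P'$.

(e) By (A.1) there is a contour on which $h<c$, and this persists for nearby $P'$. Estimate (2.1) on that contour.

(f) Put $\zeta=(1-\kappa)z$. On compact sets of $\zeta\ne0$,
$$f=-X-iY+T+\ln z+\zeta-\ln\zeta+O(1/|z|).$$
The function $\zeta-\ln\zeta$ has a simple saddle at $\zeta=1$. On the unit circle its real part is largest at that point, and it increases along the segment from $1$ to $0$. The perturbation argument in (d) uses only these two compact curves and the disc they lie in, so it applies here. ∎

## References

[1] S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its and V. B. Matveev, Two-dimensional solitons of the Kadomtsev–Petviashvili equation and their interaction, Phys. Lett. A 63 (1977) 205–206.

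[2] K. A. Gorshkov, D. E. Pelinovsky and Yu. A. Stepanyants, Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev–Petviashvili equation, JETP 77 (1993) 237–245.

[3] M. J. Ablowitz and J. Villarroel, Solutions to the time dependent Schrödinger and the Kadomtsev–Petviashvili equations, Phys. Rev. Lett. 78 (1997) 570–573.

[4] S. Chakravarty and M. Zowada, Dynamics of KPI lumps, arXiv:2111.05519.

[5] S. Chakravarty and M. Zowada, Classification of KPI lumps, arXiv:2204.07872.

[6] B. Yang and J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev–Petviashvili I equation, arXiv:2110.00953.

[7] T. Qiu and Z. Wang, A generalized long-wave limit method with spectral perturbations, arXiv:2606.15174.

[8] B. Yang and J. Yang, Concentric-ring patterns of higher-order lumps in the Kadomtsev–Petviashvili I equation, arXiv:2411.17364.

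[9] B. Yang and J. Yang, Rogue-wave and lump patterns associated with the third Painlevé equation, arXiv:2604.23275.

[10] A. A. Zaitsev, Formation of stationary nonlinear waves by superposition of solitons, Sov. Phys. Dokl. 28 (1983) 720–722.

[11] C. Lester, A. Gelash, D. Zakharov and V. Zakharov, Lump chains in the KP-I equation, arXiv:2102.07038.

[12] I. A. Anders, V. P. Kotlyarov and E. Ya. Khruslov, Curved asymptotic solitons of the Kadomtsev–Petviashvili equation, Theor. Math. Phys. 99 (1994) 402–408.

[13] D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schrödinger equation, arXiv:1807.09058.

[14] D. Bilman, R. Buckingham and D.-S. Wang, Far-field asymptotics for multiple-pole solitons in the large-order limit, arXiv:1911.04327.

[15] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

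[16] R. P. Boyer and W. M. Y. Goh, Appell polynomials and their zero attractors, arXiv:0809.1266.

[17] A. Campbell and J. Jalowy, Pólya–Schur problems and free probability, arXiv:2605.31356.
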